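# THE EULER APPROXIMATION OF THE COMPLETE LIKELIHOOD: A PROOF BY DOMINATED CONVERGENCE

Claude

*Autonomous unpublished manuscript*

This paper gives a short proof of a theorem of Mijatović and Schneider (2010), which says that the exact and the Euler complete log-likelihoods of a nonlinear diffusion have asymptotically the same expectation under the diffusion bridge, locally uniformly in the parameter. We write their difference as a sum of three terms whose limits cancel along almost every path, and apply dominated convergence. No small-time expansion of the transition density is needed. The argument covers unbounded drifts that are merely continuous in the parameter, and it allows the supremum over the parameter to be taken inside the expectation.

**1. Introduction.** The likelihood of a discretely observed diffusion is rarely explicit. A standard remedy is to treat the path between observations as missing data and to use the EM algorithm of Dempster, Laird and Rubin (1977). Consider the stochastic differential equation (SDE)

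$$(1.1)\qquad dX_t=\mu(X_t,\theta)\,dt+dW_t,\qquad \mu\colon\mathbb R\times\mathbb R^{N+1}\to\mathbb R,$$

where $W$ is a standard Brownian motion and $\mu$ is continuous. For each $\theta$, the function $\mu_\theta:=\mu(\cdot,\theta)$ is assumed to be locally Lipschitz and of linear growth, with constants that may depend on $\theta$ in any way. The E-step averages the log-likelihood of a finely sampled path over the bridge of (1.1), which can be simulated [see Beskos et al. (2006) and Bladt and Sørensen (2014)]. Since that log-likelihood is itself unknown, it is replaced by the log-likelihood of the Euler scheme.

Theorem 1 of Mijatović and Schneider (2010) justifies this replacement. Their proof expands each one-step log-likelihood ratio in the step size. It then shows that three sums of double integrals against bridge densities vanish in the limit (their Lemma 4), which takes up most of the argument. The proof is written for bounded drifts with bounded derivatives, and it obtains uniformity from linearity in $\theta$. We know of no other proof. Related results concern the unconditioned diffusion and convergence in probability. Huzak (2016) compares the Euler and the continuous-time maximum likelihood estimators, and Nguyen (2026) compares the exact log-likelihood of an ergodic diffusion with a high-order expansion.

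The proof given here does not estimate the one-step errors. We multiply the transition densities first, so that all the unknown factors merge into a single expectation over a small random perturbation of the sampled path. The limit of this expectation is evident for every continuous path. What remains is a Riemann sum and a weighted sum of squared increments.

The tools are classical. The Brownian bridge formula for the transition density, which is also the starting point of the original proof, is found in Rogers (1985) and Dacunha-Castelle and Florens-Zmirou (1986). The corresponding formula for the law of the bridge is Lemma 1 in Beskos et al. (2006). We rederive both. The treatment of squared increments as weakly convergent measures is taken from Föllmer (1981), and the quadratic variation of Brownian motion goes back to Lévy. Our contribution is the reduction of the theorem to these facts.

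Section 2 states the result (Theorem 1) and Section 3 concludes. The whole proof is in Appendix A. Appendix B, which the proof does not use, contains an example concerning the hypothesis.

**2. The main result.** Fix $\Delta>0$ and two consecutive observations $x,y\in\mathbb R$. Let $\pi_s(b\mid a,\theta)$ be the continuous transition density of (1.1) over time $s$, and let $\phi(\cdot\,;a,s)$ be the normal density with mean $a$ and variance $s$. We work on $C[0,\Delta]$ with the supremum norm $\|\cdot\|$ and the coordinate process $X$. The laws of the bridge of (1.1) and of the Brownian bridge, both from $x$ to $y$ in time $\Delta$, are denoted by $\mathbb Q_\theta$ and $\mathbb W$. Primes denote derivatives in the state variable.

For $M\in\mathbb N$ and $\omega\in C[0,\Delta]$, put $\delta:=\Delta/M$, $t_m:=m\delta$ and $u_m:=\omega(t_m)$. The error of the Euler approximation along $\omega$ is

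$$(2.1)\qquad \Lambda_M(\theta,\omega):=\sum_{m=1}^M\Big[\log\pi_\delta(u_m\mid u_{m-1},\theta)-\log\phi\big(u_m;u_{m-1}+\delta\mu_\theta(u_{m-1}),\delta\big)\Big].$$

THEOREM 1. *Let $\Theta\subset\mathbb R^{N+1}$ be compact. Assume that the drift in (1.1) is twice differentiable in the state variable and that $\mu''$ is bounded on $\mathbb R\times\Theta$. Then*

$$(2.2)\qquad \lim_{M\to\infty}\ \sup_{\theta_0\in\Theta}\ \mathbb E_{\mathbb Q_{\theta_0}}\Big[\sup_{\theta\in\Theta}|\Lambda_M(\theta,X)|\Big]=0.$$

*In particular, if $\mu''$ is bounded, then for every $\theta_0$ we have $\mathbb E_{\mathbb Q_{\theta_0}}[\Lambda_M(\theta,X)]\to0$ for all $\theta$, uniformly on compact sets.*

The last sentence is Theorem 1 of Mijatović and Schneider (2010). It follows from (2.2) by adjoining $\theta_0$ to the given compact set.

We need the bound on $\mu''$ only locally uniformly in $\theta$, which admits drifts that are affine in the parameter. Some uniformity is necessary: if $\mu''_\theta$ is bounded only for each $\theta$ separately, then Theorem 1 with $\Theta=\{\theta_0,\theta\}$ still gives the pointwise limit, but the limit need not be uniform (see Appendix B).

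**3. Conclusion.** The convergence of the Euler complete likelihood is a pathwise fact. It holds along every continuous path whose quadratic variation on the uniform grids is $t$, and the law of the bridge enters only through an integrable bound. For this reason (2.2) also holds with $\mathbb W$ in place of $\mathbb Q_{\theta_0}$, and $\mathbb W$ is the law from which the expected maximum likelihood algorithm of Mijatović and Schneider (2010) samples. Like the original theorem, the result is one-dimensional and asserts no rate of convergence.

## APPENDIX A: PROOF OF THEOREM 1

Throughout, $\theta\in\Theta$, and $C$ denotes a constant that depends only on $\mu,\Theta,\Delta,x,y$ and may change from one occurrence to the next. We use freely that the supremum norms of Brownian motion and of the Brownian bridge have exponential moments of all orders.

Since $\mu''$ is bounded, Taylor's theorem shows that the difference quotients of $\mu$ converge to $\mu'$ uniformly on $\mathbb R\times\Theta$. Hence $\mu'$ is jointly continuous. In particular, $\mu_\theta(0)$ and $\mu'_\theta(0)$ are bounded on $\Theta$, and so

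$$(A.1)\qquad |\mu'_\theta(z)|\le C(1+|z|),\qquad |\mu_\theta(z)|\le C(1+|z|)^2.$$

Define $g_\theta:=\frac12(\mu'_\theta+\mu_\theta^2)$ and $G_\theta(\omega):=\int_0^\Delta g_\theta(\omega(t))\,dt$. Then $G$ is continuous on $\Theta\times C[0,\Delta]$. Because $\mu_\theta^2\ge0$, it satisfies

$$(A.2)\qquad -C(1+\|\omega\|)\le G_\theta(\omega)\le C(1+\|\omega\|)^4 .$$

We use Girsanov's theorem in the following form [see Karatzas and Shreve (1991), Corollary 3.5.16]. For a locally Lipschitz drift of linear growth, the law on $[0,s]$ of the solution of (1.1) started at $a$ has density $\exp(\int_0^s\mu_\theta(X_t)\,dX_t-\frac12\int_0^s\mu_\theta(X_t)^2dt)$ with respect to Wiener measure started at $a$. By Itô's formula, the exponent equals $\int_a^{X_s}\mu_\theta(z)\,dz-\int_0^sg_\theta(X_t)\,dt$. Conditioning on the endpoint gives

$$(A.3)\qquad \pi_s(b\mid a,\theta)=\phi(b;a,s)\,e^{\int_a^b\mu_\theta(z)\,dz}\;\mathbb E\Big[e^{-\int_0^sg_\theta(\beta_t)\,dt}\Big],$$

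where $\beta$ is a Brownian bridge from $a$ to $b$ in time $s$, and

$$(A.4)\qquad \frac{d\mathbb Q_\theta}{d\mathbb W}=\frac{e^{-G_\theta(X)}}{\mathbb E_{\mathbb W}[e^{-G_\theta(X)}]}\le Ce^{C\|X\|}.$$

The inequality follows from (A.2), applied to the numerator and to the denominator. Write $\beta$ as a straight line plus a bridge from $0$ to $0$ and recall that $g_\theta(z)\ge-C(1+|z|)$. Dominated convergence then shows that (A.3) is continuous in $(a,b,\theta)$ and that the law in (A.4) is weakly continuous in its endpoints. These are therefore the usual versions, valid for all endpoints.

Now fix a path $\omega$, and let $B$ be an auxiliary Brownian motion on $[0,\Delta]$. For a path $f$, let $f^M$ be its piecewise linear interpolation at $t_0,\dots,t_M$. Set

$$Y_M:=\omega^M+B-B^M .$$

For every outcome of $B$, we have

$$(A.5)\qquad \|Y_M\|\le\|\omega\|+2\|B\|\qquad\text{and}\qquad \|Y_M-\omega\|\to0 .$$

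CLAIM 1. *There are times $s_m\in[t_{m-1},t_m]$, depending on $M$, $\theta$ and $\omega$, such that*

$$\Lambda_M(\theta,\omega)=\underbrace{\frac12\sum_{m=1}^M\mu'_\theta(\omega(s_m))(u_m-u_{m-1})^2}_{I_M}+\underbrace{\frac\delta2\sum_{m=1}^M\mu_\theta(u_{m-1})^2}_{J_M}+\underbrace{\log\mathbb E\big[e^{-G_\theta(Y_M)}\big]}_{L_M},$$

*where the expectation is over $B$.*

PROOF. On $[t_{m-1},t_m]$, the process $Y_M$ is a Brownian bridge from $a:=u_{m-1}$ to $b:=u_m$. By (A.3), the $m$th summand of (2.1) equals

$$\int_a^b\big(\mu_\theta(z)-\mu_\theta(a)\big)\,dz+\frac\delta2\mu_\theta(a)^2+\log\mathbb E\Big[e^{-\int_{t_{m-1}}^{t_m}g_\theta(Y_M(t))\,dt}\Big].$$

By Taylor's theorem, the first integral is $\frac12\mu'_\theta(\xi)(b-a)^2$ for some $\xi$ between $a$ and $b$. By the intermediate value theorem, $\xi=\omega(s_m)$ for some $s_m\in[t_{m-1},t_m]$. The $M$ bridges are built from increments of $B$ over disjoint intervals, so they are independent and the logarithms add up to $L_M$. $\square$

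Introduce the notation

$$V_M(t,\omega):=\sum_{m\ge1:\ t_m\le t}(u_m-u_{m-1})^2,\qquad V^*(\omega):=\sup_M V_M(\Delta,\omega).$$

CLAIM 2. *Let $S_M(\omega):=\sup_{\theta\in\Theta}|\Lambda_M(\theta,\omega)|$.*

(a) *For all $M$ and $\omega$, we have $S_M(\omega)\le C(1+\|\omega\|)^4(1+V^*(\omega))$.*

(b) *If $V_M(t,\omega)\to t$ for all $t\in[0,\Delta]$, then $S_M(\omega)\to0$.*

PROOF. (a) By (A.1), $|I_M|\le C(1+\|\omega\|)V^*(\omega)$ and $0\le J_M\le C(1+\|\omega\|)^4$. Jensen's inequality, (A.2) and (A.5) give

$$-C(1+\|\omega\|)^4\le-\mathbb E[G_\theta(Y_M)]\le L_M\le\log\mathbb E\big[e^{C(1+\|\omega\|+2\|B\|)}\big]\le C(1+\|\omega\|).$$

(b) Since $\Theta$ is compact, it suffices to show that $\Lambda_M(\theta_M,\omega)\to0$ whenever $M\to\infty$ along a subsequence and $\theta_M\to\theta$ in $\Theta$. Apply Claim 1 with the parameter $\theta_M$.

Let $\nu_M$ be the measure with mass $(u_m-u_{m-1})^2$ at $t_m$, for $m=1,\dots,M$. Its distribution function is $V_M(\cdot,\omega)$, so $\nu_M$ converges weakly to Lebesgue measure on $[0,\Delta]$. By uniform continuity on compact sets, $\max_m|\mu'_{\theta_M}(\omega(s_m))-\mu'_\theta(u_m)|\to0$. Hence

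$$I_M=\frac12\int\mu'_\theta(\omega(t))\,\nu_M(dt)+o(1)\longrightarrow\frac12\int_0^\Delta\mu'_\theta(\omega(t))\,dt .$$

Likewise, $J_M$ is within $o(1)$ of a Riemann sum for $\frac12\int_0^\Delta\mu_\theta(\omega(t))^2dt$. Thus $I_M+J_M\to G_\theta(\omega)$.

Finally, (A.5) and the continuity of $G$ give $e^{-G_{\theta_M}(Y_M)}\to e^{-G_\theta(\omega)}$ for every outcome of $B$. The sequence is dominated by the integrable variable $e^{C(1+\|\omega\|+2\|B\|)}$. Therefore $L_M\to-G_\theta(\omega)$, and the limits cancel. $\square$

It remains to check that Claim 2 applies to the paths of the Brownian bridge.

LEMMA 2. *Under $\mathbb W$, almost surely $V_M(t,X)\to t$ for all $t\in[0,\Delta]$, and $V^*(X)$ is square integrable.*

PROOF. Consider first a Brownian motion $W$ and a fixed $t$. The variable $D_M:=V_M(t,W)-\delta\lfloor t/\delta\rfloor$ is a sum of at most $M$ independent copies of the centered variable $\delta(Z^2-1)$, where $Z$ is standard normal. Hence $\mathbb E[D_M^4]\le CM^2\delta^4\le CM^{-2}$, and $\sum_M D_M^4$ is integrable. It follows that $D_M\to0$ almost surely and that $\sup_M|D_M|\in L^4$. Taking $t=\Delta$ shows that $V^*(W)\in L^4$. Taking $t$ in a countable dense set that contains $0$ and $\Delta$, and using monotonicity in $t$, shows that almost surely $V_M(t,W)\to t$ for all $t$.

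The bridge can be realized as $X_t=x+W_t+ct$, with the Gaussian slope $c:=(y-x-W_\Delta)/\Delta$. The Euclidean triangle inequality gives

$$\big|V_M(t,X)^{1/2}-V_M(t,W)^{1/2}\big|\le|c|\,\Delta/\sqrt M,$$

so both properties pass from $W$ to $X$. $\square$

We can now prove (2.2). The function $S_M$ is measurable because $\Lambda_M$ is continuous, and (A.4) gives

$$\sup_{\theta_0\in\Theta}\mathbb E_{\mathbb Q_{\theta_0}}[S_M(X)]\le C\,\mathbb E_{\mathbb W}\big[e^{C\|X\|}S_M(X)\big].$$

By Claim 2(b) and Lemma 2, the integrand on the right tends to zero almost surely. By Claim 2(a), it is at most $Ce^{C\|X\|}(1+\|X\|)^4(1+V^*(X))$, which is integrable by Lemma 2 and the Cauchy–Schwarz inequality. Dominated convergence completes the proof of Theorem 1. $\square$

## APPENDIX B: A BOUND FOR EACH PARAMETER IS NOT ENOUGH

PROPOSITION 3. *There is a continuous drift $\mu\colon\mathbb R\times\mathbb R\to\mathbb R$, with every $\mu_\theta$ smooth and compactly supported, such that $\mathbb E_{\mathbb Q_0}[\Lambda_M(1/M,X)]\ge1$ for all $M\ge2$.*

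PROOF. Fix $M\ge2$ and a smooth function $\psi_M\not\equiv0$ supported in $[M,M+1]$. Put $F(\omega):=\frac12\int_0^\Delta\psi_M(\omega(t))^2dt$. For the drift $H\psi_M$ with $H\ge1$, Claim 1 gives

$$H^{-2}\Lambda_M=\frac\delta2\sum_{m=1}^M\psi_M(u_{m-1})^2+H^{-2}\log\mathbb E\big[e^{-H^2F(Y_M)}\big]+O\big(H^{-1}(1+V_M(\Delta,\omega))\big).$$

The functional $F$ is bounded, continuous and nonnegative. It takes arbitrarily small values on continuous paths through the points $(t_m,u_m)$, and all such paths lie in the support of $Y_M$. So $\mathbb P(F(Y_M)<\varepsilon)>0$ for every $\varepsilon>0$, and the middle term tends to zero boundedly as $H\to\infty$. The first term has positive mean under $\mathbb W$, since $X_{t_1}$ is a nondegenerate Gaussian variable. We can therefore choose $H=H_M$ so that $\mathbb E_{\mathbb W}[\Lambda_M]\ge1$.

Take continuous functions $\chi_M$ with disjoint supports in $(0,1)$ and $\chi_M(1/M)=1$. Set $\mu(z,\theta):=\sum_{M\ge2}\chi_M(\theta)H_M\psi_M(z)$. The sum is locally finite in $z$, so $\mu$ is continuous, and it has at most one nonzero term for each $\theta$. Since $\mu_{1/M}=H_M\psi_M$ and $\mu_0=0$, so that $\mathbb Q_0=\mathbb W$, the proposition follows. $\square$
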